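\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fotwo}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\esotwo}{\ensuremath{\mathrm{ESO}^2}}
\newcommand{\emsotwo}{\ensuremath{\mathrm{EMSO}^2}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dn}{\mathrm{dn}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}

\title{The Complexity of Two-Variable Logic with Two Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the satisfiability problem for two-variable logic with arbitrary predicates, two of which are linear orders or tree orders. The problem is \ExpSpace-complete for two linear orders, \TwoExp-complete for a tree order and a linear order, and undecidable for two tree orders.

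Over countable structures, both upper bounds survive the addition of any fixed set of atoms that are MSO definable from the first of the two orders. If these atoms are part of the input, the problem remains decidable. This strengthens a theorem of Toru\'nczyk and Zeume, who proved decidability for unary predicates.
\end{abstract}

\section{Introduction}

Two-variable logic (\fotwo) is one of the standard decidable fragments of first-order logic, with a \textsc{NExpTime}-complete satisfiability problem \cite{GKV97}. Reasoning about words, trees and ordered data requires orders, which cannot be axiomatised with two variables and are therefore built into the semantics. We write \esotwo{} if arbitrary further predicates may be used, and \emsotwo{} if they must be unary. One linear order does not raise the complexity \cite{Ott01}, while three lead to undecidability \cite{Kie11}.

For two linear orders, \emph{finite} satisfiability is by now well understood. It is in \ExpSpace{} for \emsotwo{} \cite{SZ12} and in \textsc{2NExpTime} for \esotwo{} \cite{ZH16}. Recently Bednarczyk, Kojelis and Szyma\'nski showed that both problems are \ExpSpace-complete, also with the successor relation of one of the orders \cite{BKS26}.

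Much less is known for infinite structures. A \emph{tree order} is a partial order in which the ancestors of each element are linearly ordered and any two elements have a common lower bound. Toru\'nczyk and Zeume proved that countable satisfiability is decidable for \emsotwo{} with a tree order $<_1$, a linear order $<_2$, and atoms that are MSO definable from $<_1$ \cite[Theorem~5.1]{TZ22}. On finite words this logic had been studied in \cite{DFL18}. They deduced decidability of \esotwo{} with two linear orders. No complexity bounds are given in \cite{TZ22}, and \cite{FKM25} records the complexity as unstudied. We determine it, and show that the second order cannot be relaxed to a tree order.

\begin{theorem}\label{thm:classification}
Satisfiability of \esotwo$(<_1,<_2)$ is
\begin{enumerate}
\item \ExpSpace-complete if $<_1$ and $<_2$ are linear orders;
\item \TwoExp-complete if $<_1$ is a tree order and $<_2$ is a linear order;
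\item undecidable if $<_1$ and $<_2$ are tree orders.
\end{enumerate}
The same holds for finite satisfiability, and for \emsotwo.
\end{theorem}

The finite case of (1) is the result of \cite{BKS26}. The upper bounds are instances of a more general theorem. A \emph{navigation} $\Theta$ consists of a finite set $\Pi$ of unary predicates, and of an MSO sentence $\theta_0$ and MSO formulas $\theta_1(x,y),\dots,\theta_k(x,y)$ over $\{<_1\}\cup\Pi$. Sentences of \esotwo$(\Theta,<_2)$ may use $\theta_1,\dots,\theta_k$ as atoms, along with $<_1$, $<_2$, $\Pi$ and arbitrary further predicates. They are evaluated in structures where $<_1$ is a tree order, $<_2$ is a linear order, and $\theta_0$ holds. We call $\Theta$ \emph{linear} if $\theta_0$ implies that $<_1$ is linear.

\begin{theorem}\label{thm:main}
Countable satisfiability of \esotwo$(\Theta,<_2)$ is
\begin{enumerate}
\item decidable, with $\Theta$ as part of the input;
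\item in \TwoExp, for every fixed $\Theta$;
\item in \ExpSpace, for every fixed linear $\Theta$.
\end{enumerate}
The same holds for finite satisfiability.
\end{theorem}

Already (1) goes beyond what is proved in \cite{TZ22}. The introduction of that article states its result for \esotwo, but the precise version and its proof concern \emsotwo. Binary predicates are removed there only for two linear orders, by cloning elements, and cloning does not preserve MSO atoms.

Both restrictions in Theorem~\ref{thm:main} are needed. If $\Theta$ varies, the problem is non-elementary because of $\theta_0$ alone \cite{Sto74}. Without countability it is undecidable, like the MSO theory of linear orders \cite{She75,GS82}. If $\Theta$ is first-order, however, countability is no restriction, by the L\"owenheim--Skolem theorem.

\begin{corollary}\label{cor:examples}
Satisfiability of \esotwo{} with a linear order $<_2$ is in \ExpSpace{} in the presence of a second linear order and its successor relation, also if that order must be isomorphic to $\mathbb N$, $\mathbb Z$ or $\mathbb Q$. The same holds in the presence of a total preorder and its successor relation.
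\end{corollary}

For preorders, this extends the upper bound of \cite{SZ12} to infinite structures and to binary predicates.

The proof of Theorem~\ref{thm:main} has three steps. In Section~\ref{sec:binary} we remove binary predicates by colouring the given structure, without adding elements. In Section~\ref{sec:systems} we remove $<_2$. As in \cite{TZ22}, every position gets registers for the suprema and infima of the sets of elements that it can distinguish. We do not run an automaton on their values. Instead we retain only those comparisons between registers that can be passed on through all intermediate positions, and show by an ultrafilter argument that they suffice to rebuild a suitable order. In Section~\ref{sec:deciding} we decide whether such a system of comparisons exists. For trees this is done by an automaton. For linear orders we reduce to conjunctions of fixed MSO sentences, and show that these can be tested in polynomial space. The lower bounds are proved in Section~\ref{sec:lower}.

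\section{Preliminaries}\label{sec:prelim}

As in \cite{TZ22}, predicates have arity at most two and domains have at least two elements. Second-order quantifiers are irrelevant for satisfiability and are dropped. With fresh unary predicates, every sentence can be brought in polynomial time into the normal form
\begin{equation}\label{eq:nf}
\forall x\forall y\,(x\neq y\to\psi)\ \wedge\ \bigwedge_{h=1}^m\forall x\exists y\,(x\neq y\wedge\psi_h),
\end{equation}
where $m\geq1$, and $\psi$ and the $\psi_h$ are Boolean combinations of atoms \cite{GKV97}.

A \emph{frame} $T$ is either a countable linear order with a first and a last element, or the full binary tree with the relations ``$y$ is in the left subtree of $x$'' and ``$y$ is in the right subtree of $x$''. Its elements are \emph{positions}. By $[x,z]$ we denote the closed interval or the path between $x$ and $z$, traversed from $x$ to $z$. A set is \emph{convex} if it contains $[x,z]$ whenever it contains $x$ and $z$. We always have $[x,z]\subseteq[x,y]\cup[y,z]$, and these three sets share exactly one position, the \emph{median} of $x,y,z$. The \emph{sides} of $w$ are the maximal convex sets that avoid $w$.

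A \emph{marked frame} is a frame with a subset $A$ and an interpretation of $\Pi$ on $A$. It represents a structure $(A,<_1,\Pi)$. In a linear frame, $<_1$ is inherited from $T$. In the binary tree we use \cite[Lemma~5.10]{TZ22}: there are first-order formulas that define in the binary tree an order into which every countable tree order embeds. We let $<_1$ be the restriction of that order to $A$. Thus the countable tree orders satisfying $\theta_0$ are exactly the structures represented by marked binary trees that satisfy a single MSO sentence $\hat\theta$. If $\Theta$ is linear, we may use linear frames instead. For finite satisfiability we add to $\hat\theta$ that $A$ is finite, which MSO can express in both kinds of frames.

Let $\tp(x,y)$ be the rank-$q$ MSO type of the pair $(x,y)$ in the marked frame. Here $q$ is so large that the type determines $<_1$ and all atoms $\theta_i$ on $\{x,y\}$. The finite set of types can be computed from $\Theta$. Suppose now that $A$ is coloured. A \emph{class} is a pair $c=(t,\gamma)$ of a type and a colour, and for $x\in T$ we put
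\[N_c(x)=\{y\in A\mid \tp(x,y)=t\text{ and $y$ has colour }\gamma\}.\]
For each $x$ these sets partition $A$. If $x\in N_c(x)$, then $N_c(x)=\{x\}$.

\begin{lemma}\label{lem:composition}
If $y\in N_c(x)$, $w\in[y,x]$ and $y\in N_e(w)$, then $N_e(w)\subseteq N_c(x)$.
\end{lemma}
\begin{proof}
This is clear if $w=y$. Otherwise let $S$ be the side of $w$ containing $y$; then $x\notin S$. Every $y'\in N_e(w)$ lies in $S$. As $S$ is defined from $w$ without quantifiers, $(w,y)$ and $(w,y')$ have the same rank-$q$ type in $S\cup\{w\}$. Duplicator's winning strategy, extended by the identity outside $S$, shows that $\tp(x,y)=\tp(x,y')$.
\end{proof}

We use two simple facts about convex sets. Recall that a graph is $k$-colourable if all its finite subgraphs are.

\begin{lemma}\label{lem:convex}
If each position lies in at most $k$ members of a family of convex sets, then the members can be coloured with $k$ colours so that intersecting members get different colours.
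\end{lemma}
\begin{proof}
We may assume that the family is finite. A linear frame can then be restricted to finitely many positions that witness all intersections. Colour the sets greedily in the order of their first positions; in the tree, use the depth of their topmost positions. If a set meets an earlier one, then its first position lies in the earlier one. So at most $k-1$ colours are excluded.
\end{proof}

\begin{lemma}\label{lem:blocks}
For every partition of a countable linear order into convex blocks there are two unary predicates such that $x$ and $z$ are in the same block if and only if both predicates are constant on $[x,z]$.
\end{lemma}
\begin{proof}
We define the predicates on the ordered set of blocks. The first alternates between adjacent blocks. The second is chosen greedily so that it is non-constant on each of the countably many infinite closed intervals of blocks.
\end{proof}

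\section{Removing Binary Predicates}\label{sec:binary}

Let $A$ be coloured and linearly ordered by $<_2$. The \emph{view} of $x\in A$ contains $(c,{\uparrow})$ if $N_c(x)$ has an element above $x$ in $<_2$, and $(c,{\downarrow})$ if it has an element below $x$. A \emph{local condition} is a Boolean formula about the colour, the $\Pi$-labels and the view of a single element.

\begin{proposition}\label{prop:binary}
From $\Theta$ and a sentence $\varphi$ of the form \eqref{eq:nf} one can compute a set $\Gamma$ of colours and a local condition $\Lambda$ with the following property. For every marked frame and every linear order $<_2$ on $A$, the structure $(A,<_1,<_2,\Pi)$ expands to a model of $\varphi$ if and only if $A$ has a $\Gamma$-colouring in which all elements satisfy $\Lambda$. For fixed $\Theta$, the computation takes exponential time.
\end{proposition}

The aim, as in \cite{Pra18}, is to keep the witnesses of different requirements apart. The next lemma provides distinct witnesses. It is an analogue of the polychromatic colourings of wedges in the plane \cite{PT09}.

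\begin{lemma}\label{lem:shades}
Let $A$ be coloured, with set of classes $C$, and linearly ordered by $<_2$. One can assign to each element one of $m^3|C|^2$ \emph{shades} so that every set $M$ of the form $\{y\in N_c(x)\mid y>_2x\}$ or $\{y\in N_c(x)\mid y<_2x\}$ contains at least $\min(m,|M|)$ shades.
\end{lemma}
\begin{proof}
For $y\in A$ let $S_y$ be the set of positions $w$ such that the set $N_e(w)$ containing $y$ has fewer than $m$ elements above $y$. By Lemma~\ref{lem:composition}, $x\in S_y$ implies $[y,x]\subseteq S_y$, so $S_y$ is convex. Each position lies in at most $m|C|$ of these sets. By Lemma~\ref{lem:convex} we can give each $y$ one of $m|C|$ values, with different values for $y$ and $y'$ whenever $S_y$ meets $S_{y'}$. If $M$ is a finite set of the first form, then $x\in S_y$ for its $\min(m,|M|)$ largest elements $y$. So these get different values.

This value is the first coordinate of the shade. A second coordinate treats finite sets of the second form symmetrically. Finally, there are only countably many infinite sets $M$. Choose pairwise disjoint $m$-element subsets of them, and let a third coordinate be injective on each of these subsets.
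\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]
A \emph{1-type} fixes the atoms $P(x)$ and $B(x,x)$, where $P$ ranges over the unary and $B$ over the uninterpreted binary predicates. A \emph{bond} $\beta$ fixes the atoms $B(x,y)$ and $B(y,x)$; its converse is $\beta^{-1}$. The \emph{base type} of distinct elements $x,y$ consists of $\tp(x,y)$ and their order in $<_2$. Two 1-types, a base type and a bond determine the truth of $\psi$ and of all $\psi_h$. The bond is \emph{legal} if it makes $\psi(x,y)\wedge\psi(y,x)$ true.

Let $J=\{0,\dots,2m^2\}$. A \emph{profile} $\pi$ consists of a 1-type, a number $\chi(\pi)\in J$, and a set $W(\pi)$ of at most $m$ pairs of a number in $J$ and a bond. We use as many shades as Lemma~\ref{lem:shades} needs for a colouring by profiles. A colour in $\Gamma$ consists of a profile $\pi$, a shade, and $m$ \emph{requests}. The $h$-th request consists of a base type $b_h$, a profile $\pi_h$, a shade $s_h$ and a bond $\beta_h$. We require:
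\begin{enumerate}
\item[(a)] for $b_h$ and the 1-types of $\pi$ and $\pi_h$, the bond $\beta_h$ is legal and makes $\psi_h$ true;
\item[(b)] requests with the same base type, profile and shade have the same bond;
\item[(c)] $(\chi(\pi_h),\beta_h)\in W(\pi)$;
\item[(d)] if $(\chi(\pi),\beta)\in W(\pi_h)$, then $\beta=\beta_h^{-1}$.
\end{enumerate}
An element $y\neq x$ \emph{matches} a request of $x$ if $(x,y)$ has the requested base type and $y$ has the requested profile and shade. The condition $\Lambda$ says that the 1-type of $x$ agrees with its $\Pi$-labels, that every request of $x$ is matched, and that for every $y\neq x$ some bond is legal. These are properties of the colour, labels and view of $x$. For fixed $\Theta$ a colour has polynomially many bits, which gives the time bound.

Suppose that all elements satisfy $\Lambda$. Whenever $y$ matches a request of $x$, give $(x,y)$ the bond $\beta$ of that request. By (b), the requests of $x$ do not conflict with each other. If $x$ also matches a request of $y$, with bond $\beta'$, then (c) for $y$ and (d) for $x$ give $\beta'=\beta^{-1}$. Give all remaining pairs any legal bond. By (a), the result is a model of $\varphi$.

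Conversely, take a model and fix for every element $m$ \emph{witnesses}, one for each $\psi_h$. Draw an arc from $x$ to each $z\neq x$ that is a witness of a witness of $x$. Out-degrees are at most $m^2$, so every finite subgraph has a vertex of degree at most $2m^2$. Hence there is a proper colouring $\chi\colon A\to J$; this device is from \cite{Pra05}. The profile of $x$ consists of its 1-type, the number $\chi(x)$, and the pairs $(\chi(y),\text{bond of }(x,y))$ for the witnesses $y$ of $x$. Choose shades by Lemma~\ref{lem:shades}.

The $h$-th request of $x$ takes its base type, profile and bond from the $h$-th witness $y$. Then (a) and (c) hold. For (d), note that a witness $z$ of $y$ with $\chi(z)=\chi(x)$ must be $x$. It remains to choose the requested shades. If $x$ has exactly $j$ distinct witnesses of some base type and profile, then at least $j$ shades occur among the elements of that base type and profile. Assign different ones to the $j$ witnesses. Then (b) holds and all requests are matched.
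\end{proof}

\section{Register Systems with Extrema Constraints}\label{sec:systems}

In this section we describe which views can arise, without referring to $<_2$. Fix a coloured marked frame. The set $R$ of \emph{registers} consists of $d$, $\bot$, $\top$, and of $c^+$ and $c^-$ for each class $c$. A \emph{cell} is a pair $(x,r)\in T\times R$. The cell $(x,d)$ stands for the element $x$, while $(x,c^+)$ and $(x,c^-)$ stand for the supremum and infimum of $N_c(x)$.

A \emph{system} is a preorder $\sq$ on the cells with the following properties.
\begin{enumerate}
\item[(S1)] The cells at each position $x$ are totally preordered; we write $r\leq_xs$ for $(x,r)\sq(x,s)$. Moreover, $(x,\bot)\sq f\sq(x,\top)$ for all cells $f$.
\item[(S2)] If $(x,r)\sq(z,s)$ and $w\in[x,z]$, then $(x,r)\sq(w,u)\sq(z,s)$ for some $u\in R$.
\item[(S3)] If $y\in N_c(x)$, then $(x,c^-)\sq(y,d)\sq(x,c^+)$.
\item[(S4)] Let $N_c(x)\neq\emptyset$ and let $F$ be a finite set of cells. If for each $y\in N_c(x)$ some $f\in F$ satisfies $(y,d)\sq f$, then some $f\in F$ satisfies $(x,c^+)\sq f$. The dual statement holds for $c^-$.
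\item[(S5)] If $x\in A$ and $x\notin N_c(x)\neq\emptyset$, then $d$ is $\leq_x$-equivalent neither to $c^+$ nor to $c^-$.
\end{enumerate}
The \emph{declared view} of $x\in A$ contains only classes $c$ with $x\notin N_c(x)\neq\emptyset$. For these, it contains $(c,{\uparrow})$ if $d<_xc^+$, and $(c,{\downarrow})$ if $c^-<_xd$.

\begin{proposition}\label{prop:systems}
An assignment of views to the elements of $A$ comes from a linear order on $A$ if and only if it is declared by a system.
\end{proposition}

The two directions are the next two lemmas.

\begin{lemma}
The views of every linear order $<_2$ on $A$ are declared by a system.
\end{lemma}
\begin{proof}
Extend $(A,<_2)$ by one new point for each initial segment, including $\emptyset$ and $A$, placed between the segment and its complement. In the extended order, every subset of $A$ has a supremum and an infimum. An element of $A$ is the supremum or infimum of such a subset only if it belongs to it. Put
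\[\val(x,c^+)=\sup N_c(x),\qquad \val(x,c^-)=\inf N_c(x),\qquad \val(x,d)=x\quad(x\in A).\]
The register $\top$ has the greatest value. The register $\bot$ has the least value, and so does $d$ at positions outside $A$.

An \emph{ascent} from $(x,r)$ to $(z,s)$ is a map $\rho\colon[x,z]\to R$ such that $\val(w,\rho(w))$ is non-decreasing along $[x,z]$ and stays between $\val(x,r)$ and $\val(z,s)$; in particular $\val(x,r)\leq\val(z,s)$. Let $(x,r)\sq(z,s)$ if there is an ascent. This relation is transitive: given ascents from $(x,r)$ to $(y,u)$ and from $(y,u)$ to $(z,s)$, follow the first up to the median of $x,y,z$ and the second from there on.

At a single position, $\sq$ compares values. So (S1) and (S5) hold, and the declared views are the true ones. Property (S2) is immediate. For (S3), let $\rho(w)=e^+$, where $y\in N_e(w)$. By Lemma~\ref{lem:composition} this is an ascent from $(y,d)$ to $(x,c^+)$. The argument for $c^-$ is dual.

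For (S4), let $N=N_c(x)$ and $v=\sup N$. Take an ultrafilter on $N$ that contains the sets $\{y\in N\mid y\geq_2a\}$ for all $a\in N$; ``almost all'' refers to this ultrafilter. Every set in it has supremum $v$. Since $F$ is finite, there is one cell $f=(z,s)\in F$ such that almost all $y$ have an ascent $\rho_y$ from $(y,d)$ to $f$. Let
\[P=\{w\in[x,z]\mid w\in[y,z]\text{ for almost all }y\}.\]
This is a final part of $[x,z]$, and it contains $z$. For $w\in P$, let $\rho(w)$ be the register that equals $\rho_y(w)$ for almost all $y$. The resulting values are non-decreasing along $P$ and at most $\val(f)$. Each of them bounds almost all $y$, so it is at least $v$.

If $w\in[x,z]\setminus P$, then $w\in[y,x]$ for almost all $y$. Let $e$ be the class for which $N_e(w)$ contains almost all $y$, and put $\rho(w)=e^+$. By Lemma~\ref{lem:composition} we have $N_e(w)\subseteq N$, and hence $\val(w,e^+)=v$. Altogether, $\rho$ is an ascent from $(x,c^+)$ to $f$.
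\end{proof}

\begin{lemma}
The views declared by a system come from a linear order on $A$.
\end{lemma}
\begin{proof}
Identify equivalent cells, so that $\sq$ becomes a partial order. Enumerate all triples $(x,c,{\uparrow})$ and $(x,c,{\downarrow})$ that are declared. We treat them one after the other, each time adding one pair to the order. Let $\sq'$ be the current partial order, generated by $\sq$ and the finitely many pairs added so far.

Consider $(x,c,{\uparrow})$. Let $F$ consist of $(x,d)$ and of all cells $f\sq'(x,d)$ that occur in an added pair. Since $(x,d)$ is strictly below $(x,c^+)$, no $f\in F$ satisfies $(x,c^+)\sq f$. By (S4), there is $y\in N_c(x)$ such that no $f\in F$ satisfies $(y,d)\sq f$. Then $(y,d)\not\sq'(x,d)$, because a chain from $(y,d)$ to $(x,d)$ would begin with a $\sq$-step into $F$. So we can put $(x,d)$ strictly below $(y,d)$ without creating a cycle. Triples $(x,c,{\downarrow})$ are treated dually.

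Extend the union of all these partial orders to a linear order. Order the elements $x\in A$ according to their cells $(x,d)$, breaking ties arbitrarily. Every declared pair now belongs to the true view. If $(c,{\uparrow})$ is not declared at $x$, then either $N_c(x)\subseteq\{x\}$, or $c^+<_xd$ by (S5). In the latter case (S3) places all of $N_c(x)$ strictly below $x$. The argument for $(c,{\downarrow})$ is dual.
\end{proof}

We close with some notation. For $x\neq z$, let $\dn_{xz}(r)$ be the $\leq_z$-greatest register $s$ with $(z,s)\sq(x,r)$, and let $\up_{xz}(r)$ be the least $s$ with $(x,r)\sq(z,s)$. Ties are broken by a fixed enumeration of $R$. Let $\dn_{xx}$ and $\up_{xx}$ be the identity. By (S2),
\begin{equation}\label{eq:mult}
\dn_{wz}\circ\dn_{xw}=\dn_{xz}\quad\text{and}\quad\up_{wz}\circ\up_{xw}=\up_{xz}\qquad\text{for }w\in[x,z].
\end{equation}

\section{Deciding the Existence of a System}\label{sec:deciding}

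By Propositions~\ref{prop:binary} and~\ref{prop:systems}, $\varphi$ has a countable model if and only if some $\Gamma$-coloured marked frame satisfying $\hat\theta$ has a system whose declared views satisfy $\Lambda$. Call such a frame together with its system a \emph{certificate}. For fixed $\Theta$, the number $L=|R|+|\Lambda|$ is at most exponential in $|\varphi|$. Theorem~\ref{thm:main} therefore follows from the next two propositions.

\begin{proposition}\label{prop:tree}
It is decidable whether there is a certificate on the binary tree. For fixed $\Theta$, time exponential in $L$ suffices.
\end{proposition}

\begin{proposition}\label{prop:linear}
For fixed $\Theta$, space polynomial in $L$ suffices to decide whether there is a certificate on a linear frame.
\end{proposition}

In both proofs, the label of a position $x$ records its marks and its colour, the preorder $\leq_x$, and for each class $c$ whether $N_c(x)$ is empty and whether it contains $x$. Given these data, (S5) and $\Lambda$ are Boolean conditions on single labels.

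\subsection{Warm-Up: The Binary Tree}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
The label of each non-root position $w$ with parent $w'$ also records a preorder on $\{w,w'\}\times R$. It must agree with $\leq_w$ and $\leq_{w'}$, and both $\bot$-cells must be least and both $\top$-cells greatest in it. Let $\sq$ be the transitive closure of these preorders. If a chain of comparisons crosses an edge and returns over it next, the detour can be removed by transitivity on that edge. So every chain can be shortened to one that follows the path between its ends. Hence $\sq$ agrees with the recorded preorders and satisfies (S1) and (S2). Conversely, by (S2) every system arises in this way.

We construct a nondeterministic parity tree automaton that accepts the labellings which are \emph{not} certificates. It guesses an error. The main case is a violation of (S4). We claim that (S4) fails for $(x,c^+)$, where $N_c(x)\neq\emptyset$, if and only if there are a finite, non-empty, prefix-closed set $P$ and a map $\rho\colon T\to R$ such that
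\begin{enumerate}
\item[(i)] $\rho(p)<_p\up_{xp}(c^+)$ for all $p\in P$;
\item[(ii)] $(w,\rho(w))\sq(w',\rho(w'))$ whenever $w\notin P$ has parent $w'$;
\item[(iii)] $d\leq_y\rho(y)$ for all $y\in N_c(x)$.
\end{enumerate}
Given $P$ and $\rho$, the set $F=\{(p,\rho(p))\mid p\in P\}$ violates (S4). Given a violating set $F$, let $P$ be the prefix closure of its positions, and let $\rho(w)$ be the greatest of the registers $\dn_{zw}(s)$ for $(z,s)\in F$. Then (i) and (iii) are clear, and (ii) follows from (S2).

The automaton guesses $c$, $x$, $P$, $\rho$ and the map $w\mapsto\up_{xw}(c^+)$, which it verifies edge by edge using \eqref{eq:mult}. It also guesses the set of all $y$ for which $\tp(x,y)$ is the type in $c$. This set and the finiteness of $P$ are verified by automata that depend only on $\Theta$.

The dual half of (S4) is handled symmetrically. A violation of (S3) is detected by following $w\mapsto\dn_{xw}(c^+)$ or $w\mapsto\up_{xw}(c^-)$ to some $y\in N_c(x)$. The other possible errors are a failure of $\hat\theta$, a wrong record about some $N_c(x)$, a disagreement between neighbouring labels on a pair of registers, and a violated condition on a single label.

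In each case the automaton stores boundedly many registers and classes. So for fixed $\Theta$ it has polynomially many states in $L$ and a bounded number of priorities, over an alphabet of exponential size. Its complement is recognised by a parity automaton with exponentially many states and polynomially many priorities \cite{MS95}. Emptiness of the latter can be tested in time exponential in $L$. All steps are effective in $\Theta$.
\end{proof}

\subsection{Conjunctions of Fixed MSO Sentences}

Let $\Psi$ be a finite set of MSO sentences about linear orders with unary predicates, called \emph{templates}. A \emph{$\Psi$-conjunction} is a conjunction of sentences obtained from templates by substituting predicate names.

\begin{proposition}\label{prop:pspace}
For every fixed $\Psi$, it is decidable in polynomial space whether a $\Psi$-conjunction holds in some countable labelled linear order.
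\end{proposition}

Rabinovich \cite{Rab12} proved a corresponding bound for temporal logics with modalities in existential MSO. We need full MSO, and argue with the algebra of countable words. Green's relations in this algebra are studied in \cite{CS15}.

\begin{proof}
Let $M$ be the finite set of MSO types of non-empty countable words, for a rank and an alphabet that suffice for all templates. Concatenation, the powers $s^\omega$ and $s^{\omega^*}$, and the shuffle $K^\eta$ of a non-empty set $K$ are well defined on types. Here the shuffle is a $\mathbb Q$-indexed concatenation in which each member of $K$ occurs densely.

If the input has $n$ conjuncts, every word has a \emph{value} in $M^n$, which lists its types with respect to the predicates of each conjunct. The operations act coordinatewise. Let $S\subseteq M^n$ be the set of all values. Each element of $S$ is the value of a finite term built from letters by the four operations (\cite{She75}; see \cite[Theorem~13]{CCP18}). The \emph{depth} of $s\in S$ is the least nesting depth of powers and shuffles in such a term. We will show that it is at most $5n|M|$.

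Adjoin an identity $1$ to $M$. Call $s$ a \emph{factor} of $s'$ if $s'=usw$ for some $u,w$. The \emph{height} $h(s)\leq n|M|$ is the sum, over all coordinates $i$, of the number of factors of $s_i$ in $M$. If $s$ is a factor of $s'$, then $h(s)\leq h(s')$, and in case of equality $s'$ is also a factor of $s$. The value of a subterm is a factor of the value of the term. We use the stability of finite monoids: if $g=fg'$ and $g$ is a factor of $f$, then $f=gf'$ for some $f'$.

\smallskip\noindent\emph{Step 1.} Let $e,f\in S$ be idempotents of equal height with $e=ufw$, where $u,w\in S\cup\{1\}$. We claim that
\begin{equation}\label{eq:power}
e^\omega=uf^\omega\qquad\text{and}\qquad e^{\omega^*}=f^{\omega^*}w.
\end{equation}
Let $g=(fwu)^k$ be idempotent, with $k\geq1$. Then $fg=g$ and $e=e^{k+1}=ugfw$. So $g$ has the same height as $f$, and stability gives $gf=f$. Therefore
\[f^\omega=(gf)^\omega=g(fg)^\omega=g^\omega\qquad\text{and}\qquad e^\omega=u(fwu)^\omega=ug^\omega=uf^\omega.\]
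The second identity is symmetric.

\smallskip\noindent\emph{Step 2.} A shuffle is idempotent and equal to both of its powers. Suppose that a shuffle term with value $e$ has a shuffle subterm with value $f$ of the same height. Then \eqref{eq:power} gives $e=uf=fw$, so $ef=e=fe$. Stability gives $ef=f$. Hence $e=f$.

\smallskip\noindent\emph{Step 3.} Fix $h$, and let $X\subseteq S$ contain all elements of height less than $h$. Let $X'$ be the set of finite products of elements of $X$ and of powers $f^\omega,f^{\omega^*}$, where $f$ is an idempotent product of elements of $X$. We claim that every element of height at most $h$ that is obtained from $X$ by products and powers lies in $X''=(X')'$.

We use induction on terms. Products are clear, and by symmetry it suffices to treat $s^\omega$ with $s\in X''$. Let $e\in X''$ be the idempotent finite power of $s$, so that $s^\omega=e^\omega$ and $h(e)\leq h$. Write $e$ as a product of elements of $X'$ and of powers of idempotents $f\in X'$. If all these $f$ have height less than $h$, then they lie in $X$. In this case $e\in X'$ and $e^\omega\in X''$. Otherwise some $f$ has height $h=h(e)$. Since $f^\omega=ff^\omega$ and $f^{\omega^*}=f^{\omega^*}f$, we can write $e=ufw$ with $u\in X''\cup\{1\}$. By \eqref{eq:power}, $e^\omega=uf^\omega\in X''$.

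\smallskip\noindent\emph{Step 4.} We show by induction on $h$ that elements of height $h$ have depth at most $5h$. Put $D=5(h-1)$. Let $X$ consist of the values of letters and the elements of height less than $h$; these have depth at most $D$.

Consider a shuffle term of height $h$. By Step~2, it has the same value as an innermost shuffle subterm of height $h$. The arguments of that subterm are obtained from $X$ by products and powers, so they have depth at most $D+2$ by Step~3. Thus all shuffles of height $h$ have depth at most $D+3$. Add them to $X$. Now every element of height $h$ is obtained from $X$ by products and powers, and Step~3 bounds its depth by $D+5$.

\smallskip
The following nondeterministic procedure generates the elements of depth at most $D$. It guesses the members of a product one at a time, and stores only the running value. Each member is a letter, a power of an element generated recursively with bound $D-1$, or a shuffle of such elements. A shuffle needs at most $n|M|$ arguments, since only their projections to the coordinates matter. We run the procedure with $D=5n|M|$ and accept if each coordinate of the result implies its conjunct. This takes polynomial space, and Savitch's theorem completes the proof.
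\end{proof}

\subsection{From Systems on Linear Orders to Conjunctions}

It remains to describe certificates by a conjunction of size polynomial in $L$, over templates that depend only on $\Theta$. A Boolean condition that is to hold at every position can be written as such a conjunction, using one auxiliary predicate per subformula.

A \emph{rightward flow} on a linear frame is a family of maps $\delta_{xz}\colon R\to R$, for $x\leq z$, such that $\delta_{xx}$ is the identity and $\delta_{wz}\circ\delta_{xw}=\delta_{xz}$ for $x\leq w\leq z$. Its \emph{run} from $(x,r)$ is the map $z\mapsto\delta_{xz}(r)$. Leftward flows are defined symmetrically. By \eqref{eq:mult}, each of $\dn$ and $\up$ consists of a rightward and a leftward flow.

We first store flows in unary predicates. A \emph{code} consists of
\begin{itemize}
\item a bijective numbering $\iota_x\colon R\to\{1,\dots,|R|\}$ at each position $x$;
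\item for each number $k$, a partition of $T$ into convex sets, the \emph{$k$-blocks};
\item for each $k$-block $B$ not containing the last position, a \emph{target} $j<k$ such that some $j$-block contains a non-empty initial segment of the positions after $B$.
\end{itemize}
A code defines a rightward flow. In terms of numbers, the run from $(x,k)$ has value $k$ until the end of the $k$-block of $x$. It then continues with value $j$ in the $j$-block just mentioned, and so on. Since the numbers decrease, a run consists of at most $|R|$ convex pieces with constant number. By Lemma~\ref{lem:blocks}, a code can be stored in polynomially many predicates, and being a code is expressed by a conjunction of polynomial size.

The next lemma carries the tape construction of \cite{Boj09}, which is also used in \cite{TZ22}, over to arbitrary linear orders.

\begin{lemma}\label{lem:code}
Every rightward flow is defined by a code.
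\end{lemma}
\begin{proof}
We first find numberings with $\iota_z(\delta_{xz}(r))\leq\iota_x(r)$ for all $x\leq z$ and all $r$. By compactness it suffices to do so on a finite set of positions, which we treat from left to right. If $z$ comes next after $x$, order the image of $\delta_{xz}$ according to the least number of a preimage, and put the other registers last.

Now identify registers with their numbers, so that $\delta_{xz}(k)\leq k$. For $x\leq w\leq z$ we have $\delta_{xz}(k)=k$ if and only if $\delta_{xw}(k)=\delta_{wz}(k)=k$. So the condition $\delta_{xz}(k)=k$ defines a partition into convex $k$-blocks. For $x$ in a $k$-block $B$ and $z$ after $B$, the number $\delta_{xz}(k)$ is less than $k$, independent of $x$, and non-increasing in $z$. Its largest value $j$ is taken on an initial segment of the positions after $B$, and this segment lies in one $j$-block. We let $j$ be the target of $B$.
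\end{proof}

A run may pass through many predicates of the code, whereas a template mentions only boundedly many. The following lemma overcomes this for universal statements.

A \emph{trace} of a rightward flow is a map $\rho\colon T\to R$ together with a finite set of \emph{resets} that includes the first position. We require that $\rho(z)=\delta_{xz}(\rho(x))$, where $x$ is the last reset with $x\leq z$. Traces of leftward flows are symmetric. A \emph{feature} for $p$-tuples of traces is a family of predicates $(P_{\bar r})_{\bar r\in R^p}$. Given traces $\rho_1,\dots,\rho_p$, it marks the positions $w$ that belong to $P_{(\rho_1(w),\dots,\rho_p(w))}$. For example, ``$\rho_1(w)\leq_w\rho_2(w)$'', ``$d\leq_w\rho_1(w)$'' and ``$\rho_1(w)=c^+$'' are features, and so is every ordinary predicate.

\begin{lemma}\label{lem:traces}
Fix $p$ and an MSO sentence $\zeta$ about $p$ sets of resets and a fixed number of features. There is a finite set $\Psi$ of templates with the following property. Given the predicate names for $p$ coded flows and for the features, one can compute in time polynomial in $|R|$ a $\Psi$-conjunction with additional predicates. On any linear frame, these can be interpreted so as to satisfy the conjunction if and only if no $p$-tuple of traces satisfies $\zeta$.
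\end{lemma}
\begin{proof}
Using Boolean definitions, index the features by numbers instead of registers. A tuple of traces then divides $T$ into finitely many convex pieces, on each of which the tuple of numbers is constant. Choose positions $w_0<\dots<w_l$ that include both ends of $T$, all resets, and one position from each piece. On each interval $[w_i,w_{i+1}]$ the tuple of numbers changes at most once.

Consider the graph with vertices $(w,\bar k,\bar b,\tau)$. Here $w$ is a position, $\bar k$ is a tuple of numbers, the bits $\bar b$ say which traces are reset at $w$, and $\tau$ is an MSO type of the rank of $\zeta$. It is meant to be the type of the word up to $w$, labelled with resets and features. There is an edge from $(w,\bar k,\bar b,\tau)$ to $(w',\bar k',\bar b',\tau')$ if $w<w'$ and $[w,w']$ splits into a non-empty initial part carrying $\bar k$ and a non-empty rest carrying $\bar k'$, such that
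\begin{itemize}
\item each component obeys its flow, given the resets $\bar b,\bar b'$ at the ends and none in between;
\item $\tau'$ is the product of $\tau$ and the type of the resulting word on $(w,w']$.
\end{itemize}
The first item involves only the blocks of the numbers in $\bar k$ and $\bar k'$, and the targets between these numbers. The second involves only the feature predicates with index $\bar k$ or $\bar k'$. So once everything but $w$ and $w'$ is fixed, the edge relation is given by one of finitely many MSO formulas, applied to boundedly many predicates.

A vertex is initial if $w$ is the first position, all rightward traces are reset there, and $\tau$ is the type of the corresponding letter. It is final if $w$ is the last position, all leftward traces are reset there, and $\tau$ implies $\zeta$. Some tuple of traces satisfies $\zeta$ if and only if a final vertex is reachable from an initial one. We introduce one predicate for each $(\bar k,\bar b,\tau)$. The conjunction says that the set of vertices so described contains the initial vertices, is closed under edges, and contains no final vertex.
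\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Besides the labels described above, the conjunction has predicates for the codes of four flows, which define maps $\dn_{xz}$ and $\up_{xz}$ for all $x,z$. It states that the order has both endpoints, that $\hat\theta$ holds, that the codes are well formed, and that the records about the sets $N_c(x)$ are correct. It also states the Boolean conditions (S5) and $\Lambda$, and that each $\leq_x$ is a total preorder with $\bot$ least and $\top$ greatest. Define
\[(z,s)\sq(x,r)\quad\text{if}\quad s\leq_z\dn_{xz}(r).\]
This relation is reflexive, agrees with each $\leq_x$, and satisfies (S2).

We exclude all remaining errors by polynomially many applications of Lemma~\ref{lem:traces}. Note that a two-sided run $w\mapsto\dn_{xw}(r)$ is described by a rightward and a leftward trace, both reset to $r$ at $x$ and not reset beyond $x$. The same goes for $\up$. Also, $N_c(x)$ is defined from $x$ and one colour predicate by one of finitely many formulas.

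\emph{Transitivity} fails if and only if there are two-sided $\dn$-runs $\rho$ from $x$ and $\rho'$ from $y$ such that $\rho'(y)\leq_y\rho(y)$, but $\rho'(z)>_z\rho(z)$ for some $z$.

\emph{Correctness of $\up$} means that $r\leq_x\dn_{zx}(s)$ is equivalent to $\up_{xz}(r)\leq_zs$. A failure is again a property of two two-sided runs. If neither of these two errors occurs, then $\sq$ is a preorder with (S1) and (S2).

\emph{Property} (S3) fails if and only if some $y\in N_c(x)$ has $d>_y\dn_{xy}(c^+)$ or $d<_y\up_{xy}(c^-)$. This concerns a single two-sided run.

\emph{Property} (S4) fails for $(x,c^+)$, where $N_c(x)\neq\emptyset$, if and only if there are a rightward trace $\rho$ and a leftward trace $\rho'$ of $\dn$ such that
\begin{enumerate}
\item[(i)] at each of its resets $p$, each of the two traces is strictly below $\up_{xp}(c^+)$ in $\leq_p$;
\item[(ii)] every $y\in N_c(x)$ satisfies $d\leq_y\rho(y)$ or $d\leq_y\rho'(y)$.
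\end{enumerate}
Indeed, given such traces, their cells at the resets form a violating set $F$. Conversely, let $F$ be violating. Reset both traces at the positions of $F$ and at both ends of $T$. At such a position $p$, give them the greatest of the registers $\dn_{zp}(s)$ for $(z,s)\in F$. Then (i) holds. If $(y,d)\sq(z,s)\in F$ and $z\leq y$, then the last reset $p\leq y$ lies in $[z,y]$, and (S2) gives $d\leq_y\rho(y)$. If $z\geq y$, we get $d\leq_y\rho'(y)$ in the same way. This proves (ii). Together with the $\up$-run from $(x,c^+)$, the error is thus a property of four traces. The dual half of (S4) is obtained by exchanging $\dn$ and $\up$ and reversing the comparisons.

Every countable model of the conjunction yields a certificate. By Lemma~\ref{lem:code}, every certificate on a linear frame yields a model. The conjunction has size polynomial in $L$, and its templates depend only on $\Theta$. So Proposition~\ref{prop:pspace} applies.
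\end{proof}

This proves Theorem~\ref{thm:main}, and with it the upper bounds of Theorem~\ref{thm:classification}.

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
The successor relation and the three order types are MSO definable among countable linear orders. A total preorder can be refined to a linear order $<_1$. By Lemma~\ref{lem:blocks}, the preorder and its successor relation are then first-order definable from $<_1$ and two fresh unary predicates. Now apply Theorem~\ref{thm:main}(3).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The sentences in this section use only unary predicates besides the two orders.

\subsection{Hardness when One Order is Linear}

\begin{proposition}\label{prop:hard}
Satisfiability and finite satisfiability of \emsotwo$(<_1,<_2)$ are \ExpSpace-hard for two linear orders, and \TwoExp-hard for a tree order and a linear order.
\end{proposition}

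One reduction gives both bounds. Like the encodings in \cite{Kie06,BKS26}, it relies on a transitive relation, here
\[x\prec y\quad\text{if}\quad x<_1y\ \text{ and }\ x<_2y.\]

\begin{proof}
Consider an alternating Turing machine that uses $2^n$ tape cells, where $n$ is polynomial in the input length, and halts on all branches. Acceptance by such machines is \TwoExp-hard \cite{CKS81}, and it is \ExpSpace-hard if there are no universal states. Every non-halting configuration has two successors, given by moves $b\in\{0,1\}$. We write configurations as words in which the scanned symbol includes the state. The $j$-th symbol of the $b$-successor is then a function $g_b$ of the symbols $j-1,j,j+1$, with a border symbol outside the tape.

Each element has an $n$-bit \emph{address} and a \emph{tag}. The tag says whether the element is \emph{low} or \emph{high}, and contains a \emph{phase} in $\{0,1\}$. A low tag also contains a state and a flag ``initial'', and a high tag contains a move. Low elements carry a symbol; if it includes a state, this is the state of the tag. High elements carry a triple of symbols, with the border symbol where appropriate. A \emph{row} is a $\prec$-chain of equally tagged elements with addresses $0,\dots,2^n-1$. The sentence says the following.
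\begin{enumerate}
\item Every element has a $\prec$-larger one with the same tag and the next address, and a $\prec$-smaller one with the same tag and the previous address, as far as these addresses exist. So every element lies in a row.
\item Some element is flagged initial. Such elements carry the symbol of the initial configuration at their address. No tag contains a rejecting state.
\item Let $x$ be low, with the last address and a universal (existential) state. For both (some) $b$, there is a high $y\succ x$ with address $0$, the same phase and move $b$.
\item For each high $y$ with address $0$, there is a low $x\prec y$ with the last address and the other phase.
\item Let $x\prec y$, where $x$ is low and $y$ is high with move $b$. If the phases agree and the addresses differ by at most one, then the symbol of $x$ is the corresponding entry of the triple of $y$. If the phases differ and the addresses agree, then the symbol of $x$ is $g_b$ of that triple.
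\end{enumerate}
The sentence has polynomial size. Suppose that, in some model, a low row spells a non-halting configuration. For each required move $b$, conditions (1) and (3) give a high row that lies entirely above it in $\prec$, by transitivity. By (1) and (4), a low row of the other phase also lies entirely below this high row. By (5), it spells the $b$-successor. Starting from (2), and using that all branches halt, we see that the machine accepts.

Conversely, take a finite accepting computation tree. For a node $v$ at depth $k$, create a low row $L_v$ of phase $k\bmod2$ that spells its configuration. If $v$ has a parent $u$, create also a high row $H_v$ with the phase and the triples of $L_u$ and the move leading to $v$. Within each row, both orders follow the addresses.

In $<_1$, arrange the rows $L_v$ as in the computation tree, and attach $H_v$ as a side branch directly above $L_v$. In $<_2$, make each row an interval and sort the rows by weight, breaking ties arbitrarily. Here $L_v$ has weight $-2k$ and $H_v$ has weight $-2k+3$. The only $\prec$-relations between different rows are then $L_v\prec H_v$ and $L_u\prec H_v$. So we have a finite model.

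If there are no universal states, the computation is a path $0,1,2,\dots$. We then let $<_1$ be the linear order $L_0,L_1,H_1,L_2,H_2,\dots$. All rows after $H_k$ have smaller weight than $H_k$, so $\prec$ is as before.
\end{proof}

\subsection{Two Tree Orders are Undecidable}

\begin{proposition}\label{prop:undecidable}
Satisfiability and finite satisfiability of \emsotwo$(<_1,<_2)$ are undecidable for two tree orders.
\end{proposition}

The proof is modelled on the undecidability results for nested equivalence relations \cite{BB07,FKM25}. The obstacle for tree orders is that two descendants of an element may be incomparable, so that two variables cannot directly forbid having both. The second order helps.

Let $X$ and $K$ be disjoint definable sets, where the elements of $K$ are pairwise incomparable in $<_2$. We can enforce that \emph{every element of $X$ has at most one $<_1$-descendant in $K$}. To this end, use a fresh sort $G$ of elements and require that
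\begin{itemize}
\item every element of $X$ has a $<_1$-ancestor in $G$;
\item if $g\in G$, $y\in K$ and $g<_1y$, then $y<_2g$.
\end{itemize}
The $<_2$-ancestors of $g$ form a chain, so at most one of them is in $K$. This gives the desired property.

Conversely, suppose that a structure has this property and a $<_2$-least element outside $K$. For each $x\in X$, insert a new element $g$ directly below $x$ in $<_1$. In $<_2$, make $g$ a leaf directly above the $<_1$-descendant of $x$ in $K$, or above the least element if there is none. This satisfies both requirements. It preserves finiteness and all relations between old elements. So we can impose several such \emph{uniqueness constraints}, in either order.

\begin{proof}[Proof of Proposition~\ref{prop:undecidable}]
We reduce from the halting problem for deterministic counter machines started with empty counters. We may assume that a machine halts only with empty counters, and that the counters are unbounded in an infinite run.

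There are two main sorts of elements, \emph{configurations} and \emph{tokens}, and each has a phase $p\in\{0,1\}$. A configuration is labelled with the transitions by which it is entered and left, if any. A token belongs to a counter, and may be flagged \emph{new} or \emph{dying}, or both. Write $<^0$ for $<_1$ and $<^1$ for $<_2$. We require the following.
\begin{enumerate}
\item Distinct elements of the same main sort and phase are incomparable in both orders.
\item For a configuration $c$ and a token $s$ of the same phase, $c<_1s$ if and only if $c<_2s$. In that case $c$ \emph{owns} $s$. Every token has an owner.
\item If $x$ and $x'$ have the same main sort and phases $p$ and $1-p$, then $x'<^px$ is false. If $x<^px'$, we say that $x'$ \emph{follows} $x$. A token and its follower belong to the same counter.
\item A token has a follower if and only if it is not dying. It follows some token if and only if it is not new.
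\item Every element has at most one follower. Every configuration owns at most one new and at most one dying token.
\item Some configuration is initial and owns no tokens. Each non-halting configuration has a follower, which is entered by the transition that leaves the configuration.
\item A configuration owns a new (dying) token of counter $i$ if and only if it is entered by an increment (left by a decrement) of $i$. If it is left by a successful zero test of $i$, it owns no token of counter $i$.
\end{enumerate}
Item (5) consists of uniqueness constraints, which are available by (1). The other items are directly expressible. By (1), owners are unique and every element follows at most one element.

Let a configuration $c$ of phase $p$ be followed by $c'$, and let a token $s$ of phase $p$ be followed by $s'$. We claim that $c$ owns $s$ if and only if $c'$ owns $s'$. If $c$ owns $s$, then $c$ and the owner of $s'$ are both $<^p$-ancestors of $s'$. So they are comparable, the owner follows $c$ by (3), and it is $c'$ by (5). If $c'$ owns $s'$, then $c$ and the owner of $s$ are both $<^p$-ancestors of $s'$, so they are equal by (1).

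Hence following is a counter-preserving bijection from the non-dying tokens of $c$ to the non-new tokens of $c'$. By (5)--(7), the successive followers of the initial configuration describe the run of the machine, with the numbers of owned tokens as counter values.

Conversely, the run yields a model, which is finite if the run is. For each time $t$, take a configuration $c_t$ and one token for each unit of each counter, all of phase $t\bmod 2$. For each step from $t$ to $t+1$, with $p=t\bmod2$, put $c_t<^pc_{t+1}$. Place all tokens of times $t$ and $t+1$ above $c_{t+1}$ in $<^p$, with each surviving token of time $t$ below its copy at time $t+1$. Different steps of the same parity involve disjoint sets of elements, so both orders are forests. Add a common root, and then the elements for the uniqueness constraints.

Thus the sentence has a finite model if and only if the machine halts. If we also forbid halting configurations, it has a model if and only if the machine does not halt.
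\end{proof}

Propositions~\ref{prop:hard} and~\ref{prop:undecidable} complete the proof of Theorem~\ref{thm:classification}.

\end{document}
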